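\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\gLie}{\mathfrak g}
\newcommand{\lLie}{\mathfrak l}
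\newcommand{\pLie}{\mathfrak p}
\newcommand{\tLie}{\mathfrak t}
\newcommand{\zLie}{\mathfrak z}
\newcommand{\rc}{\mathrm c}
\newcommand{\rn}{\mathrm n}
\newcommand{\bk}{\mathbf k}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sub-Laplacians on Compact Lie Groups: Closed Geodesics and the Sharp Heat Trace Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bauer, Han, and Yang proved that the horizontal heat trace of a two-step compact Lie pair $(G,L)$ equals $C_{G,L}t^{-Q/2}e^{\beta_{G,L}t}$ up to $O(t^{-N}e^{-c/t})$ for some $c>0$. We determine the structure and the rate of this remainder. At every point of $L$, the heat kernel expands as a sum over the lengths of sub-Riemannian geodesics, with polynomial amplitudes. For rational metrics, and so for every simple $G$, the expansion is an absolutely convergent identity for all $t>0$. One can always take $c=\ell_0^2/4$, where $\ell_0$ is the length of the shortest closed geodesic. This constant is optimal whenever the shortest contractible and noncontractible closed geodesics have different lengths, in particular for all simply connected $G$. An example shows that this condition cannot be omitted. We also obtain a Bessel series for zeta-regularized determinants that does not require $G$ to be simply connected.
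\end{abstract}

\section{Introduction and main results}

The small-time behavior of a heat trace has a local part and a global part. The powers of $t$ record local invariants, while closed geodesics enter through exponentially small terms. On a flat torus this is the Poisson summation formula. On a general Riemannian manifold the lengths of closed geodesics are detected through complex time or through the wave trace \cite{CdV,DG}, and different geodesics of equal length may cancel. For bi-invariant metrics on compact Lie groups the heat kernel is an explicit lattice sum \cite{Urakawa}. Sutton \cite{Sutton} ruled out cancellation for a large class of such groups.

Less is known for sub-Laplacians. The heat kernel and the determinant of the contact structure on $\SU(2)$ were computed in \cite{BB,BF}, and Baudoin \cite{Baudoin} obtained trace formulas for compact quotients of $\mathrm{SL}(2,\R)$. Closed geodesics of the distribution orthogonal to a maximal torus were studied in \cite{DKPSV}. General compact Lie pairs were treated by Bauer, Han, and Yang \cite{BHY}, who found an integral formula for the heat kernel and deduced the entire local part of the trace. Their sequel \cite{BHY2} refines the distance estimates of that paper. Here we evaluate the heat kernel along the subgroup and describe the global part of the trace.

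Let $G$ be a nontrivial compact connected Lie group with an $\Ad(G)$-invariant inner product on $\gLie$. Let $L$ be a closed connected subgroup, put $\pLie=\lLie^\perp$, and assume throughout that the pair is \emph{two-step}:
\[
\gLie=\pLie+[\pLie,\pLie].
\]
Let $\Delta_\pLie$ be the sum of the squares of the left-invariant fields given by an orthonormal basis of $\pLie$. Its heat kernel with respect to Haar probability measure is $p_t$, so that $\Tr e^{t\Delta_\pLie}=p_t(e)$. With $R_G^+,R_L^+$ the positive roots and $\rho_G,\rho_L$ their half-sums, set
\[
Q=\dim G+\dim L,\qquad \beta=\beta_{G,L}=|\rho_G|^2-|\rho_L|^2,\qquad D=|R_G^+|-|R_L^+|-\operatorname{rank}L.
\]
By \cite[Theorem~1.3]{BHY}, $\beta\ge0$ and there is an explicit $C_{G,L}>0$ such that
\begin{equation}\label{eq:BHY}
p_t(e)=C_{G,L}t^{-Q/2}e^{\beta t}+O(t^{-N}e^{-c/t})\qquad(t\downarrow0)
\end{equation}
for some $c>0$ and $N\ge0$. The proof there gives for $c$ one eighth of the squared length of a shortest nonzero vector of the exponential lattice.

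The normal geodesics from $e$ are the curves
\[
x_X(s)=e^{sX}e^{-sX_\lLie},\qquad 0\le s\le1,\quad X\in\gLie,
\]
where subscripts denote orthogonal projections. The length of $x_X$ is $|X_\pLie|$, and every minimizer is of this form \cite[Lemma~3.1]{BHY}. Put
\[
\mathcal L(g)=\{|X_\pLie|:x_X(1)=g\}.
\]
We call the metric \emph{rational} if a positive multiple of it takes rational values on the exponential lattice of $G$. Every invariant metric on a simple group is rational.

Our first objective is to express the heat kernel at points of $L$ as a sum over geodesics.

\begin{theorem}\label{thm:sum}
Let $g\in L$ and $Q_g=\dim G+\dim Z_L(g)$, where $Z_L(g)$ is the centralizer. There are real polynomials $P_{g,\ell}$, $\ell\in\mathcal L(g)$, of degree at most $D$, with only finitely many nonzero in any bounded range of $\ell$, such that for every $R>0$
\begin{equation}\label{eq:sum-asymptotic}
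t^{Q_g/2}e^{-\beta t}p_t(g)=\sum_{\ell\in\mathcal L(g),\ \ell<R}P_{g,\ell}(1/t)\,e^{-\ell^2/4t}+O\bigl(t^{-D}e^{-R^2/4t}\bigr)\qquad(t\downarrow0).
\end{equation}
One has $P_{e,0}=C_{G,L}$. If the metric is rational, the sum of the absolute values of the coefficients of the $P_{g,\ell}$ with $\ell\le R$ grows at most polynomially in $R$, and
\begin{equation}\label{eq:sum-exact}
p_t(g)=t^{-Q_g/2}e^{\beta t}\sum_{\ell\in\mathcal L(g)}P_{g,\ell}(1/t)\,e^{-\ell^2/4t}\qquad\text{for all }t>0.
\end{equation}
\end{theorem}

No nondegeneracy is assumed: the geodesics may be abnormal and may form singular families.

Our second objective is the best constant $c$ in \eqref{eq:BHY}. If $x_X(1)=e$, then $x_X$ extends periodically, and we call it a closed geodesic when it is nonconstant. Let $\ell_\rc$ and $\ell_\rn$ be the infima of the lengths of contractible and of noncontractible closed geodesics, with $\inf\emptyset=\infty$, and put $\ell_0=\min(\ell_\rc,\ell_\rn)$. Let $\lambda_*$ be the least length of a nonzero vector in $2\pi Q_G^\vee$, where $Q_G^\vee$ is the coroot lattice.

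\begin{theorem}\label{thm:sharp}
For every two-step pair there is a decomposition
\[
p_t(e)=C_{G,L}t^{-Q/2}e^{\beta t}\bigl(1-r_\rc(t)+r_\rn(t)\bigr)
\]
with the following properties. Here $a_\rc,a_\rn>0$ and $j_\rc,j_\rn\in\{0,\dots,D\}$.
\begin{enumerate}
\item[(i)] If $G$ is abelian, then $r_\rc=0$. Otherwise $\ell_\rc$ is attained, $\lambda_*\le\ell_\rc\le\sqrt2\,\lambda_*$, and
\[
r_\rc(t)\ge e^{-\ell_\rc^2/4t}\quad\text{for all }t>0,\qquad r_\rc(t)\sim a_\rc t^{-j_\rc}e^{-\ell_\rc^2/4t}\quad(t\downarrow0).
\]
\item[(ii)] If $G$ is simply connected, then $r_\rn=0$. Otherwise $\ell_\rn$ is attained and
\[
r_\rn(t)\sim a_\rn t^{-j_\rn}e^{-\ell_\rn^2/4t}\quad(t\downarrow0).
\]
\end{enumerate}
Thus \eqref{eq:BHY} holds with $c=\ell_0^2/4$ and $N=Q/2+D$. If $\ell_\rc\ne\ell_\rn$, it fails for every larger $c$.
\end{theorem}

For simply connected $G$ this gives
\[
p_t(e)\le C_{G,L}t^{-Q/2}e^{\beta t}\bigl(1-e^{-\ell_0^2/4t}\bigr)\qquad(t>0),
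\]
and within this class the spectrum of $\Delta_\pLie$ determines $\ell_0$. When $\ell_\rc=\ell_\rn$ the two leading terms can cancel; see Example~\ref{ex:tie}. Both bounds on $\ell_\rc/\lambda_*$ are attained. We do not compute the integers $j_\rc,j_\rn$ in general.

Our last objective concerns determinants. The formula of \cite[Theorem~1.4]{BHY} assumes that $G$ is simply connected, and involves Cartan integrals and a sum over branching multiplicities. For rational metrics, the following formula in terms of closed geodesics holds for every $G$. Write $P_{e,\ell}(y)=\sum_jc_{\ell,j}y^j$, and let $K_\nu$ be the modified Bessel function.

\begin{corollary}\label{cor:det}
Assume that the metric is rational. For $\Re z>0$ put
\[
\Phi(z)=C_{G,L}\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\frac{\Gamma(s-Q/2)}{\Gamma(s)}z^{Q-2s}
+2\sum_{\ell>0}\sum_{j=0}^Dc_{\ell,j}\Bigl(\frac{2z}{\ell}\Bigr)^{Q/2+j}K_{Q/2+j}(\ell z).
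\]
The series converges absolutely, $\det_\zeta(-\Delta_\pLie+\beta+z^2)=e^{-\Phi(z)}$, and
\[
\det\nolimits'_\zeta(-\Delta_\pLie)=\lim_{z\to i\sqrt\beta,\ \Re z>0}\frac{e^{-\Phi(z)}}{\beta+z^2}.
\]
\end{corollary}

The proof of Theorem~\ref{thm:sum} starts from the inversion of the $L$-heat flow used in \cite{BHY}. We evaluate the resulting integrals by residues in the manner of Jeffrey--Kirwan, Brion--Vergne, and Szenes \cite{JK,BV,Szenes}. Residues that do not come from geodesics cancel by a support property of projected orbital measures, of the kind studied by Heckman \cite{Heckman}.

The residues have varying signs, so Theorem~\ref{thm:sharp}(i) needs another idea. We realize $1-r_\rc(t)$ as a large level limit of branching functions of the coset construction \cite{GKO}; the link between affine characters and heat kernels goes back to Frenkel \cite{Frenkel}. The branching function counts elements of bounded pole order in a graded integral domain, and one element of high pole order excludes a whole ideal. The optimal ratio of degree to pole order, an analogue of a Seshadri constant \cite{Demailly}, turns out to compute $\ell_\rc$.

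Section~\ref{sec:prelim} derives a contour representation of the kernel on $L$. Theorem~\ref{thm:sum} is proved in Section~\ref{sec:residues}, Theorem~\ref{thm:sharp} in Section~\ref{sec:shortest}, and Corollary~\ref{cor:det} in Section~\ref{sec:det}. Section~\ref{sec:examples} contains the examples.

\section{Preliminaries and a contour representation}\label{sec:prelim}

Fix maximal tori $T\subset T_G$ of $L$ and $G$, and let $n=\dim T$ and $m=\dim\pLie$. If $n=0$, integration over $\tLie$ means evaluation at $0$. Roots and weights are real linear forms, identified with vectors by the inner product, and the inner product is extended complex bilinearly. The letters $c,C,N$ denote constants that may change from line to line.

Let $R_0$ be the set of roots of $G$ that vanish on $\tLie$. Choose $A_0\in\tLie$ with $0<|\alpha(A_0)|<2\pi$ for all other roots, and choose the positive roots of $G$ and $L$ to be nonnegative on $A_0$. Counted with multiplicity, the restrictions to $\tLie$ of the roots in $R_G^+\setminus R_0$ are the elements of $R_L^+$ together with forms $\omega_1,\dots,\omega_M$, where the $\pm\omega_j$ are the nonzero weights of $\pLie_\C$. Thus $D=M-n+|R_0^+|$.

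An element of $\lLie$ commuting with $\pLie$ is orthogonal to $\pLie+[\pLie,\pLie]$, hence zero. So the $\omega_j$ span $\tLie$. Moreover, the group $\bar L=\Ad_G(L)$ has Lie algebra $\lLie$ and acts faithfully on $\pLie$. Put
\[
f(A)=\prod_{j=1}^M\frac1{2\sin(\omega_j(A)/2)},\qquad
\mathcal D(H)=\prod_{j=1}^M\frac{\omega_j(H)/2}{\sinh(\omega_j(H)/2)}.
\]
These functions decay exponentially on $A_0+i\tLie$ and on $\tLie$, respectively.

Let $\Pi_G=\prod_{\alpha\in R_G^+}\alpha$ and $\mathscr S_G=\prod_{\alpha\in R_G^+}2\sin(\alpha/2)$, and define $\Pi_L,\mathscr S_L$ likewise. Let $\Lambda_G=\ker(\exp|_{\tLie_G})$, $\Lambda_\rc=2\pi Q_G^\vee$, and $\Lambda_\rn=\Lambda_G\setminus\Lambda_\rc$. The loops $e^{s\gamma}$ identify $\Lambda_G/\Lambda_\rc$ with $\pi_1(G)$. The sign $\varepsilon(\gamma)=e^{i\rho_G(\gamma)}$ is constant on cosets of $\Lambda_\rc$. Call $\Lambda\subset\Lambda_G$ \emph{saturated} if it is a union of such cosets, and in that case put
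\[
\mathscr W_t^\Lambda(A)=\frac1{\mathscr S_G(A)}\sum_{\gamma\in\Lambda}\varepsilon(\gamma)\Pi_G(A+\gamma)e^{-\ip{A+\gamma}{A+\gamma}/4t}.
\]
The numerator is anti-invariant under the affine Weyl group, so $\mathscr W_t^\Lambda$ is entire on $\tLie_{G,\C}$. By \cite[Theorem~2.3]{BHY}, the holomorphically extended heat kernel of the bi-invariant Laplacian is
\begin{equation}\label{eq:image}
q_t(e^A)=\vol(G)(4\pi t)^{-\dim G/2}e^{t|\rho_G|^2}\mathscr W_t^{\Lambda_G}(A).
\end{equation}

The denominator vanishes identically on $\tLie$ when $R_0\neq\emptyset$. Let $\Pi_0=\prod_{\alpha\in R_0^+}\alpha$, and let $\partial_0$ be the multiple of $\prod_{\alpha\in R_0^+}\partial_\alpha$ with $\partial_0\Pi_0=1$. By the Leibniz rule,
\begin{equation}\label{eq:hopital}
\partial_0(\Pi_0F)=F\quad\text{on }\tLie_\C
\end{equation}
for every holomorphic $F$. Write $u=1/(2t)$, and define a polynomial $\mathsf P$, of degree at most $|R_0^+|$ in $u$, by
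\[
\partial_0\bigl(\Pi_G(A)e^{-u\ip AA/2}\bigr)=\mathsf P(A,u)e^{-u\ip AA/2}.
\]
With $f_{\gamma,u}(A)=\mathsf P(A+\gamma,u)f(A)$, formula \eqref{eq:hopital} gives
\begin{equation}\label{eq:restricted}
\mathscr S_L(A)\mathscr W_t^\Lambda(A)=\sum_{\gamma\in\Lambda}\varepsilon(\gamma)f_{\gamma,u}(A)e^{-u\ip{A+\gamma}{A+\gamma}/2},\qquad A\in A_0+i\tLie.
\end{equation}

We use the transform
\[
\mathcal F\phi(x)=(2\pi)^{-n}\int_\tLie\phi(A_0+iH)e^{-\ip{A_0+iH}x}\dd H,\qquad x\in\tLie.
\]
Call $x\in\tLie$ \emph{regular} if it lies in no proper subspace spanned by some of the $\omega_j$. Fix a regular $v$ with $\Pi_L(v)\ne0$.

Both $p_t(g)$ and $\mathcal L(g)$ are invariant under conjugation by $L$, so we take $g=e^Z$ with $Z\in\tLie$. Let $n_Z$ be the number of $\alpha\in R_L^+$ with $\alpha(Z)\in2\pi\Z$, so that $\dim Z_L(g)=n+2n_Z$. Put $y_\gamma=\gamma_\tLie+Z$ and
\[
I_\gamma(u)=[\tau^{n_Z}]\,\mathcal Ff_{\gamma,u}(uy_\gamma+\tau v),\qquad
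\Sigma_\Lambda(u)=\sum_{\gamma\in\Lambda}\varepsilon(\gamma)e^{-u(|\gamma|^2-|Z|^2)/2}I_\gamma(u).
\]
Here $[\tau^j]$ extracts a Taylor or Laurent coefficient at $\tau=0$. The decay of $f$ shows that $\mathcal Ff_{\gamma,u}(uy_\gamma+\tau v)$ is holomorphic in $\tau$ on a fixed disc, where it is bounded by the right side of
\begin{equation}\label{eq:crude}
|I_\gamma(u)|\le C(1+u)^D(1+|\gamma|)^Ne^{u|A_0||y_\gamma|}.
\end{equation}
Cauchy's estimate then gives \eqref{eq:crude} itself.

\begin{proposition}\label{prop:contour}
There is a real constant $c_Z\ne0$ such that $p_t(g)=c_Zt^{-Q_g/2}e^{\beta t}\Sigma_{\Lambda_G}(u)$ for all $t>0$.
\end{proposition}

\begin{proof}
Let $d_\lambda$, $m_{\lambda,\nu}$, and $c_G(\lambda),c_L(\nu)$ denote dimensions, branching multiplicities, and Casimir eigenvalues. Since $\Delta_\pLie$ is the difference of the two Casimir operators, the Peter--Weyl theorem gives
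\[
q_t|_L=\sum_{\lambda,\nu}d_\lambda m_{\lambda,\nu}e^{-tc_G(\lambda)}\chi_\nu,\qquad
p_t|_L=\sum_{\lambda,\nu}d_\lambda m_{\lambda,\nu}e^{-t(c_G(\lambda)-c_L(\nu))}\chi_\nu.
\]
The function $\mathscr S_L(A)\chi_\nu(e^A)$ is a constant times an alternating sum of exponentials $e^{i\ip\mu A}$ with $|\mu|^2=c_L(\nu)+|\rho_L|^2$. With $A=A_0+iH$,
\[
(4\pi t)^{-n/2}\int_\tLie e^{i\ip\mu A}e^{\ip{A-Z}{A-Z}/4t}\dd H=e^{t|\mu|^2}e^{i\ip\mu Z}.
\]
Taking the absolute value of the integrand gives $e^{|A_0-Z|^2/4t}e^{t|\mu|^2}$ instead. As $p_t(e)<\infty$, Fubini's theorem yields
\[
\mathscr S_L(Z)p_t(e^Z)=e^{-t|\rho_L|^2}(4\pi t)^{-n/2}\int_\tLie\mathscr S_L(A)q_t(e^A)e^{\ip{A-Z}{A-Z}/4t}\dd H.
\]
Inserting \eqref{eq:image} and \eqref{eq:restricted}, we obtain for every $Z\in\tLie$
\[
e^{-u|Z|^2/2}\mathscr S_L(Z)p_t(e^Z)=c\,t^{-(\dim G+n)/2}e^{\beta t}\sum_{\gamma\in\Lambda_G}\varepsilon(\gamma)e^{-u|\gamma|^2/2}\mathcal Ff_{\gamma,u}\bigl(u(\gamma_\tLie+Z)\bigr).
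\]
Replace $Z$ by $Z+2t\tau v$. The Taylor series of $\mathscr S_L(Z+2t\tau v)$ begins with a nonzero constant times $(t\tau)^{n_Z}$. Comparing the coefficients of $\tau^{n_Z}$ proves the assertion.
\end{proof}

For $Z=0$ we need a second form of $\Sigma_\Lambda$. For a Weyl invariant set $\Lambda\subset\Lambda_G$, define
\begin{gather*}
\mathcal N_t^\Lambda(Y)=\sum_{\gamma\in\Lambda}\varepsilon(\gamma)\frac{\Pi_G(Y-i\gamma)}{\Pi_G(Y)}e^{-|\gamma|^2/4t-i\ip\gamma Y/2t},\\
\mathcal H_\Lambda(t)=\int_\tLie\Pi_L^2\,\mathcal D\,\mathcal N_t^\Lambda\dd H\Big/\int_\tLie\Pi_L^2\,\mathcal D\dd H.
\end{gather*}
The function $\mathcal N_t^\Lambda$ is entire and invariant under the Weyl group of $G$. Its restriction to $\tLie$ is therefore invariant under the Weyl group of $L$.

\begin{lemma}\label{lem:trace}
If all elements of $\Lambda$ have length greater than $\lambda$, then $\mathcal H_\Lambda(t)=O(e^{-\lambda^2/4t})$ as $t\downarrow0$. For $Z=0$ and saturated $\Lambda$, one has $c_Z\Sigma_\Lambda(u)=C_{G,L}\mathcal H_\Lambda(t)$. In particular,
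\begin{equation}\label{eq:split}
p_t(e)=C_{G,L}t^{-Q/2}e^{\beta t}\bigl(\mathcal H_{\Lambda_\rc}(t)+\mathcal H_{\Lambda_\rn}(t)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $v_G\in\tLie_G$ with $\Pi_G(v_G)\neq0$. The complex line $Y+zv_G$ meets the root hyperplanes in at most $|R_G^+|$ points. Some circle $|z|=r$ with $t\le r\le2t$ stays at distance at least $ct$ from these points. The maximum principle on the enclosed disc gives
\[
|\mathcal N_t^\Lambda(Y)|\le\sum_{\gamma\in\Lambda}(1+C|\gamma|/t)^{|R_G^+|}\exp\Bigl(C|\gamma|+\frac{|\gamma||\Im Y|}{2t}-\frac{|\gamma|^2}{4t}\Bigr).
\]
This proves the first assertion.

For $Z=0$, \eqref{eq:restricted} shows that $\Sigma_\Lambda(u)=[\tau^{|R_L^+|}]\mathcal F\phi(\tau v)$, where
\[
\phi(A)=\mathscr S_L(A)\mathscr W_t^\Lambda(A)e^{\ip AA/4t},\qquad \phi(iY)=\Pi_L(iY)\mathcal D(Y)\mathcal N_t^\Lambda(Y).
\]
The estimate above allows us to move the contour to $i\tLie$. Hence $\Sigma_\Lambda(u)$ is a constant times $\int_\tLie\ip Hv^{|R_L^+|}\Pi_L\mathcal D\mathcal N_t^\Lambda\dd H$. Antisymmetrization under the Weyl group of $L$ replaces $\ip Hv^{|R_L^+|}$ by a multiple of $\Pi_L(H)$. So $\Sigma_\Lambda(u)=c\,\mathcal H_\Lambda(t)$ with $c$ independent of $\Lambda$ and $t$. Since $\mathcal H_{\Lambda_G}(t)\to1$ as $t\downarrow0$, Proposition~\ref{prop:contour} and \eqref{eq:BHY} identify the constant.
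\end{proof}

\section{Residues and the sum over geodesics}\label{sec:residues}

A \emph{basis} is a set $\sigma\subset\{1,\dots,M\}$ for which $(\omega_j)_{j\in\sigma}$ is a basis of $\tLie$. We then write $x=\sum_{j\in\sigma}x_j^\sigma\omega_j$ and
\[
V_\sigma=\{\eta\in\tLie:\omega_j(\eta)\in2\pi\Z\text{ for all }j\in\sigma\}.
\]
The points of $V=\bigcup_\sigma V_\sigma$ are called \emph{vertices}. For a vertex $\eta$, let $\Delta_\eta$ be the product of those $\omega_j$ for which $\omega_j(\eta)\in2\pi\Z$.

Consider rational functions whose denominators are products of the forms $\omega_j-2\pi k$, $k\in\Z$. These forms are bounded away from zero on $A_0+i\tLie$, so $\mathcal F$ sends such a function to a distribution. By partial fractions (compare \cite{BV}), each such function is a linear combination of two kinds of fractions. In a \emph{degenerate} fraction the linear parts of the denominator do not span $\tLie$. A \emph{simple} fraction has the form
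\[
\prod_{j\in\sigma}\omega_j(A-\eta)^{-m_j},\qquad\eta\in V_\sigma,\quad m_j\ge1.
\]
To obtain the decomposition, use affine relations among the factors to reduce to independent linear parts, and then expand the numerator. Neither step increases the degree of the denominator.

A degenerate fraction is polynomial in a direction orthogonal to the linear parts of its denominator, so its transform vanishes on the regular set. By one-variable Laplace inversion, the transform of a simple fraction at a regular point is
\begin{equation}\label{eq:simple}
\frac{\chi_\sigma(\eta,x)\,e^{-\ip\eta x}}{|\det(\omega_j)_{j\in\sigma}|}\prod_{j\in\sigma}\frac{(-x_j^\sigma)^{m_j-1}}{(m_j-1)!},\qquad
\chi_\sigma(\eta,x)=\prod_{j\in\sigma}(-\sgn x_j^\sigma)\,\mathbf 1_{\{x_j^\sigma\omega_j(\eta-A_0)>0\}}.
\end{equation}
Since $0<\omega_j(A_0)<2\pi$,
\begin{equation}\label{eq:positive}
\chi_\sigma(\eta,x)\ne0\quad\Longrightarrow\quad\ip\eta x=\sum_{j\in\sigma}|x_j^\sigma|\,|\omega_j(\eta)|.
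\end{equation}

A meromorphic germ $\phi$ at a vertex $\eta$, with poles on $\Delta_\eta(A-\eta)=0$, expands in rational functions homogeneous in $A-\eta$. Define the \emph{residue} $\mathcal J_\eta\phi$ to be the transform of the sum of the components of degree at most $-n$, restricted to the regular set. Components of higher degree are sums of degenerate fractions, so including finitely many of them changes nothing. For the rational functions above,
\begin{equation}\label{eq:rational}
\mathcal F\phi=\sum_{\eta\in V}\mathcal J_\eta\phi\quad\text{on the regular set}.
\end{equation}
Indeed, both sides vanish for a degenerate fraction, and a simple fraction has a nonzero residue only at its own vertex.

\begin{lemma}\label{lem:residue}
Formula \eqref{eq:rational} holds for $\phi=f_{\gamma,u}$, with absolute convergence. Moreover,
\begin{equation}\label{eq:structure}
\mathcal J_\eta f_{\gamma,u}(x)=e^{-\ip\eta x}\sum_{\sigma:\,\eta\in V_\sigma}\chi_\sigma(\eta,x)\,U_\sigma(\eta,x,\gamma,u).
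\end{equation}
For $\eta$ in each coset of a fixed finite index sublattice of $V_\sigma$, the function $U_\sigma$ is a real polynomial in all its variables, of total degree at most $D$ in $(x,u)$.
\end{lemma}

\begin{proof}
Write $f_{\gamma,u}(\eta+B)=h(B)/\Delta_\eta(B)$ with $h$ holomorphic at $0$. The function $f$ is periodic under $2(\Lambda_G\cap\tLie)$, which has finite index in each $V_\sigma$. On each coset of this lattice, the Taylor coefficients of $h$ are polynomials in $(\eta,\gamma,u)$ of degree at most $|R_0^+|$ in $u$. Only finitely many quotients of a monomial by some $\Delta_\eta$ enter the residues. Fix a partial fraction decomposition of each. In these decompositions $\sum_j(m_j-1)\le M-n$, so \eqref{eq:simple} gives \eqref{eq:structure}.

For the first assertion we truncate the product expansion of the sine. Cauchy's beta integral gives
\[
b_N(z):=\prod_{k>N}\Bigl(1-\frac{z^2}{4\pi^2k^2}\Bigr)
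=\int_{-1/2}^{1/2}\cos^{2N}(\pi\theta)e^{iz\theta}\dd\theta\Big/\int_{-1/2}^{1/2}\cos^{2N}(\pi\theta)\dd\theta.
\]
So $b_N\to1$ locally uniformly, and all derivatives of $b_N$ are bounded by $1$ on $\R$. The function $\phi_N=f_{\gamma,u}\prod_jb_N(\omega_j)$ is rational, and \eqref{eq:rational} applies to it.

The inequality $|1-z^2/(4\pi^2k^2)|\ge1+((\Im z)^2-(\Re z)^2)/(4\pi^2k^2)$ gives a common integrable majorant on $A_0+i\tLie$ for all $\phi_N$ with $N$ large. Hence $\mathcal F\phi_N(x)\to\mathcal Ff_{\gamma,u}(x)$. For fixed regular $x$ we also have $\mathcal J_\eta\phi_N(x)\to\mathcal J_\eta f_{\gamma,u}(x)$. The derivative bounds on $b_N$, together with \eqref{eq:simple} and \eqref{eq:positive}, give $|\mathcal J_\eta\phi_N(x)|\le C(1+|\eta|)^{C}e^{-c|\eta|}$ uniformly in $N$. Dominated convergence finishes the proof.
\end{proof}

For fixed $\gamma$ and small $\tau/u>0$, the point $x=uy_\gamma+\tau v$ is regular and the signs of the $x_j^\sigma$ are constant. Let $\chi_\sigma(\eta;\gamma)$ be the resulting value of $\chi_\sigma(\eta,x)$. Define the polynomial
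\[
K_{\eta,\gamma}(u,\tau)=\sum_{\sigma:\,\eta\in V_\sigma}\chi_\sigma(\eta;\gamma)\,U_\sigma(\eta,uy_\gamma+\tau v,\gamma,u).
\]
For these $\tau$, Lemma~\ref{lem:residue} reads
\begin{equation}\label{eq:vertex-sum}
\mathcal Ff_{\gamma,u}(uy_\gamma+\tau v)=\sum_{\eta\in V}K_{\eta,\gamma}(u,\tau)\,e^{-\tau\ip\eta v}e^{-u\ip\eta{y_\gamma}}.
\end{equation}

We next identify the terms that cancel in the sum over $\gamma$. For a vertex $\eta$, let $G_\eta$ and $L_\eta$ be the identity components of the centralizers of $e^\eta$ in $G$ and $L$. Their roots are the roots that take values in $2\pi\Z$ at $\eta$. The Weyl group $W_\eta$ of $G_\eta$ therefore preserves each set $\eta+\gamma+\Lambda_\rc$ with $\gamma\in\Lambda_G$.

\begin{lemma}\label{lem:support}
Let $\mathcal O=W_\eta\xi_0$ with $\xi_0\in\eta+\Lambda_G$. If $\sum_{\xi\in\mathcal O}K_{\eta,\xi-\eta}$ is not the zero polynomial, then some $X\in\Ad(G_\eta)\xi_0$ satisfies $X_\lLie=\eta-Z$.
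\end{lemma}

\begin{proof}
Fix $u>0$ and put
\[
\psi(B)=\frac1{\Pi_{G_\eta}(B)}\sum_{\xi\in\mathcal O}\Pi_G(\xi+B)e^{-u\ip\xi B},\qquad
S=u\,\pr_\lLie\bigl(\Ad(G_\eta)\xi_0\bigr)\subset\lLie_\eta.
\]
Harish-Chandra's formula \cite{HC} states that
\[
\sum_{w\in W_\eta}\det(w)e^{-u\ip{w\xi}B}=c(u)\,\Pi_{G_\eta}(\xi)\Pi_{G_\eta}(B)\int_{G_\eta}e^{-u\ip{\Ad(k)\xi}B}\dd k.
\]
Apply $\Pi_G(\xi_0-u^{-1}\nabla_\xi)$ at $\xi=\xi_0$. Since $\det(w)\Pi_G(\xi_0+w^{-1}B)=\Pi_G(w\xi_0+B)$, the left side becomes a positive multiple of $\Pi_{G_\eta}\psi$. Thus $\psi$ is the Laplace transform, with kernel $e^{-\ip\cdot B}$, of an invariant distribution on $\gLie_\eta$ supported on $u\Ad(G_\eta)\xi_0$. After projection, $\psi|_{\tLie_\C}$ is the Laplace transform of an $L_\eta$-invariant distribution on $\lLie_\eta$ supported in $S$.

For a smooth invariant compactly supported function $\varphi$ on $\lLie_\eta$, the formulas of Weyl and Harish-Chandra give
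\[
\Pi_{L_\eta}(B)\int_{\lLie_\eta}\varphi(Y)e^{-\ip YB}\dd Y=c\int_\tLie\Pi_{L_\eta}(H)\varphi(H)e^{-\ip HB}\dd H,\qquad B\in\tLie_\C.
\]
Apply this to radial mollifications of our distribution. The left sides converge as tempered distributions on $i\tLie$. Hence $\Pi_{L_\eta}\psi|_{\tLie_\C}$ is the Laplace transform of a distribution $\Theta$ on $\tLie$ supported in $S\cap\tLie$.

On $\tLie_\C$ we have $\Pi_{G_\eta}/\Pi_0=\Delta_\eta\Pi_{L_\eta}$. Applying \eqref{eq:hopital} to $\Pi_{G_\eta}(B)\psi(B)e^{-u\ip BB/2}$ gives
\[
\sum_{\xi\in\mathcal O}\frac{\mathsf P(\xi+B,u)}{\Delta_\eta(B)}e^{-u\ip\xi B}=\Pi_{L_\eta}(B)\psi(B),\qquad B\in\tLie_\C.
\]
Let $h$ be the Taylor polynomial of degree $M$ of $\Delta_\eta(B)f(\eta+B)$ at $0$. Multiply the last identity by $(2\pi)^{-n}h(B)e^{\ip Bx}$ and integrate over $B\in A_0-\eta+i\tLie$, in the sense of distributions in $x$. The right side becomes $h(\nabla)\Theta$. Wherever $u\xi_\tLie-x$ is regular, the term indexed by $\xi$ becomes the value of $e^{\ip\eta\cdot}\mathcal J_\eta f_{\xi-\eta,u}$ at $u\xi_\tLie-x$.

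Take $x=u(\eta-Z)-\tau v$ with $\tau>0$ small. Then $u\xi_\tLie-x=uy_{\xi-\eta}+\tau v$. So the left side is smooth near $x$, with value $\sum_\xi K_{\eta,\xi-\eta}(u,\tau)$. If no $X$ as in the statement exists, then $x\notin S$ for small $\tau$ and this value is zero. As $u>0$ was arbitrary, the polynomial vanishes identically.
\end{proof}

\begin{proposition}\label{prop:expansion}
Let $\Lambda$ be saturated. Then $c_Z\Sigma_\Lambda(u)$ has an expansion of the form on the right of \eqref{eq:sum-asymptotic}. For a rational metric, its coefficients grow at most polynomially and the full series converges to $c_Z\Sigma_\Lambda(u)$ for every $u>0$. If $Z=0$, every $\ell>0$ that occurs is the length of a closed geodesic whose homotopy class lies in $\Lambda/\Lambda_\rc$.
\end{proposition}

\begin{proof}
Fix $\gamma$ and $\sigma$, and write $y_j=(y_\gamma)^\sigma_j$. The vertices with $\chi_\sigma(\eta;\gamma)\ne0$ are parametrized by the integers $k_j=|\omega_j(\eta)|/2\pi$, $j\in\sigma$. Each ranges independently over $k_j\ge0$ or over $k_j\ge1$. Let $k'$ be the tuple of those $k_j$ for which $y_j\ne0$. Then
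\begin{equation}\label{eq:level}
\ip\eta{y_\gamma}=2\pi\sum_{y_j\ne0}k_j|y_j|
\end{equation}
is nonnegative and depends only on $k'$. It stays below a given bound for only finitely many $k'$.

In \eqref{eq:vertex-sum}, sum first over the other $k_j$. By Lemma~\ref{lem:residue}, this produces finite combinations of products of series $\sum_kk^p\zeta^ke^{-2\pi\tau k|v_j^\sigma|}$, where $p$ and the root of unity $\zeta$ range over fixed finite sets. These series converge for all $\tau>0$ and are meromorphic at $\tau=0$. The remaining sum over $k'$ converges locally uniformly on a small punctured disc in $\tau$, because of the factor $e^{-u\ip\eta{y_\gamma}}$. By the identity theorem and Cauchy's formula, we may extract $[\tau^{n_Z}]$ term by term:
\begin{equation}\label{eq:I-series}
I_\gamma(u)=\sum_{\sigma,k'}P_{\gamma,\sigma,k'}(u)\exp\Bigl(-2\pi u\sum_{y_j\ne0}k_j|y_j|\Bigr).
\end{equation}
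Here $\deg P_{\gamma,\sigma,k'}\le D$. The pole orders at $\tau=0$ are bounded, so the coefficients of $P_{\gamma,\sigma,k'}$ are at most $C(1+|\gamma|+|k'|)^N$ in absolute value, with $C,N$ independent of $\gamma$.

By \eqref{eq:crude}, for given $R$ the vectors $\gamma$ outside a large ball contribute $O(e^{-uR^2/2})$ to $\Sigma_\Lambda(u)$ as $u\to\infty$. For the finitely many other $\gamma$ we use \eqref{eq:I-series}. This gives an expansion of the required form, in the exponentials $e^{-u\mathcal E/2}$ with
\[
\mathcal E=\mathcal E(\eta,\gamma):=|\gamma|^2-|Z|^2+2\ip\eta{y_\gamma}=|\eta+\gamma|^2-|\eta-Z|^2.
\]

Suppose that the metric is rational. We have $(\gamma_\tLie)_j^\sigma=\ip\gamma{\omega_j^*}$, where $(\omega_j^*)_{j\in\sigma}$ is the dual basis of $\tLie$, and $2\pi\omega_j^*\in\mathbb Q\Lambda_G$. These numbers therefore lie in a cyclic subgroup of $\R$, and the nonzero $|y_j|$ have a positive lower bound independent of $\gamma$. By \eqref{eq:level}, $\mathcal E\le R^2$ then implies $|\gamma|+|k'|\le C(1+R^2)$. This proves polynomial growth, and absolute convergence of the sum over $(\gamma,\sigma,k')$ for every $u>0$.

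It remains to identify the exponents, for an arbitrary metric. The coefficient of $e^{-u\mathcal E/2}$ is
\[
[\tau^{n_Z}]\sum_{\substack{\eta\in V,\ \gamma\in\Lambda\\ \mathcal E(\eta,\gamma)=\mathcal E}}\varepsilon(\gamma)K_{\eta,\gamma}(u,\tau)e^{-\tau\ip\eta v}.
\]
By \eqref{eq:level}, the nonzero terms involve only finitely many $\gamma$, and the sum converges absolutely for $\tau>0$. Group it by $\eta$ and then by the $W_\eta$-orbit of $\eta+\gamma$. Membership of $\gamma$ in $\Lambda$, the sign $\varepsilon(\gamma)$, and $\mathcal E(\eta,\gamma)$ are constant along these orbits. If the coefficient is nonzero, Lemma~\ref{lem:support} gives such a pair $(\eta,\gamma)$ and $k\in G_\eta$ for which $X=\Ad(k)(\eta+\gamma)$ satisfies $X_\lLie=\eta-Z$. Then $e^X=ke^\eta k^{-1}=e^\eta$, so
\[
x_X(1)=e^\eta e^{Z-\eta}=g,\qquad|X_\pLie|^2=|\eta+\gamma|^2-|\eta-Z|^2=\mathcal E.
\]
If $Z=0$, a path from $k$ to $e$ in $G_\eta$ deforms the loop $e^{sX}e^{-s\eta}$ into $e^{s\gamma}$. This identifies its homotopy class.
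\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Combine Propositions~\ref{prop:contour} and~\ref{prop:expansion} with $\Lambda=\Lambda_G$. The identity $P_{e,0}=C_{G,L}$ follows from \eqref{eq:BHY}.
\end{proof}

\section{Coset characters and the shortest closed geodesic}\label{sec:shortest}

If $G$ is abelian, then $L$ is trivial, $\ell_\rc=\infty$, and $\mathcal H_{\Lambda_\rc}=1$. Until the final proof of this section we assume that $G$ is nonabelian. Write $\gLie=\zLie\oplus\bigoplus_b\gLie_b$ with $\zLie$ central and the $\gLie_b$ simple. Let $\ip\cdot\cdot_b$ be the invariant inner product on $\gLie_b$ in which short coroots have squared length $2$, and write $\ip\cdot\cdot=\kappa_b\ip\cdot\cdot_b$ on $\gLie_b$. With $\lambda_b^2=8\pi^2\kappa_b$, we have $\lambda_*=\min_b\lambda_b$.

For $k>0$ and nonnegative integers $\bk=(k_b)$, consider the affine Lie algebra with generators $X(r)$, $X\in\gLie_\C$, $r\in\Z$, and relations
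\[
[X(r),Y(r')]=[X,Y](r+r')-r\delta_{r+r',0}\Bigl(k\ip{X_\zLie}{Y_\zLie}+\sum_bk_b\ip{X_{\gLie_b}}{Y_{\gLie_b}}_b\Bigr).
\]
Let $\V_\bk$ be its irreducible vacuum module, with vacuum vector $\Omega$ and degree operator $\mathsf d$, where $X(-r)$ has degree $r$. The dependence on $k$ is suppressed. Let $\gLie_-,\lLie_-,\pLie_-$ be the spans of the corresponding generators with $r<0$. The graded algebra $U=U(\gLie_-)$ does not depend on the levels. Let $\mathcal O_b\subset\gLie_{b,\C}$ be the complex adjoint orbit of a highest root vector. Besides the Weyl--Kac formula, we use the following standard facts; see \cite[Chapters~10--12]{Kac} and \cite{GKO}.

\begin{enumerate}
\item[(F1)] The module $\V_\bk$ has a positive Hermitian form $(\cdot,\cdot)$ with $X(r)^*=-X(-r)$ for $X\in\gLie$. The map $\mathsf u\mapsto\mathsf u\Omega$ from $U$ to $\V_\bk$ is onto. Its kernel is the left ideal generated by the elements $E(-1)^{k_b+1}$ with $E\in\mathcal O_b$.
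\item[(F2)] Under the affine algebra of $\lLie$, the module $\V_\bk$ is an orthogonal sum of irreducible modules $U(\lLie_-)W$. Here $W$ is a \emph{primary space}: an irreducible $L$-module of pure degree that is killed by $Y(r)$ for $Y\in\lLie$ and $r>0$.
\item[(F3)] Let $k_b=\lfloor k\kappa_b\rfloor$ with $k$ large. In a suitable orthonormal basis $(Y_a)$ of $\lLie$, the Sugawara operator of $\lLie$ is
\[
\mathsf d_\lLie=\sum_ac_a\Bigl(\tfrac12Y_a(0)^*Y_a(0)+\sum_{r\ge1}Y_a(r)^*Y_a(r)\Bigr),\qquad c/k\le c_a\le C/k.
\]
If $W$ has highest weight $\nu$, then $\mathsf d_\lLie$ acts on $U(\lLie_-)_jW$ as $h_\nu+j$, where $h_\nu\ge c|\nu|^2/k$.
\end{enumerate}

The graded dual $\mathcal A$ of $U$, with the product dual to the coproduct, is a polynomial algebra. Let $\mathcal S$ be the subalgebra of functionals that vanish on $\lLie_-U$, and let $\mathcal R=\mathcal S^L$. Symmetrization is an $L$-equivariant coalgebra isomorphism $\operatorname{Sym}(\pLie_-)\to U/\lLie_-U$. Thus $\mathcal S$ is the algebra of polynomials in vectors $x_1,x_2,\ldots\in\pLie_\C$, with $\deg x_r=r$.

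For $E\in\mathcal O_b$, the formula $(\partial_E\phi)(\mathsf u)=\phi(\mathsf uE(-1))$ defines a derivation of $\mathcal A$ of degree $-1$. For $\phi\ne0$, define the pole order
\[
\ord_b\phi=\max\{j:\partial_E^j\phi\ne0\text{ for some }E\in\mathcal O_b\}.
\]
The variety $\mathcal O_b$ is irreducible, and the maximum is attained on a nonempty Zariski open subset of it. Since $\mathcal A$ is a domain, the Leibniz rule gives
\begin{equation}\label{eq:ord}
\ord_b(\phi\psi)=\ord_b\phi+\ord_b\psi,\qquad0\le\ord_b\phi\le\deg\phi.
\end{equation}
The order of a sum is at most the largest order of its terms. By (F1), a functional $\phi\neq0$ factors through $\V_\bk$ exactly when $\ord_b\phi\le k_b$ for all $b$. Let $\mathcal R_\bk\subset\mathcal R$ be the graded subspace of functionals that factor in this way, and put
\[
\mu_b=\inf\Bigl\{\frac{\deg\phi}{\ord_b\phi}:\phi\in\mathcal R\text{ homogeneous},\ \ord_b\phi>0\Bigr\},\qquad
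\mathcal E_*=\min_b\mu_b\lambda_b^2.
\]

We have $\mu_b\ge1$ by \eqref{eq:ord}. The orbit $\mathcal O_b$ spans $\gLie_{b,\C}$, and $\gLie_b\not\subset\lLie$ because $\pLie$ generates $\gLie$. Hence $\partial_E\ip{x_1}{x_1}=2\ip{E_\pLie}{x_1}\ne0$ for some $E\in\mathcal O_b$, and $\mu_b\le2$. Therefore
\begin{equation}\label{eq:range}
\lambda_*^2\le\mathcal E_*\le2\lambda_*^2.
\end{equation}
We will show that $\mathcal E_*=\ell_\rc^2$. The first step expresses the contractible part of the trace through the Hilbert series $\mathsf h(q)$ of $\mathcal R$ and $\mathsf h_\bk(q)$ of $\mathcal R_\bk$.

\begin{proposition}\label{prop:limit}
Fix $t>0$, and let $k_b=\lfloor k\kappa_b\rfloor$ and $q=e^{-2\pi^2/(kt)}$. Then
\[
\lim_{k\to\infty}\frac{\mathsf h_\bk(q)}{\mathsf h(q)}=\mathcal H_{\Lambda_\rc}(t).
\]
\end{proposition}

\begin{proof}
For an $L$-module $\mathfrak v$, put $\mathsf D_{\mathfrak v}(l)=\prod_{r\ge1}\det_{\mathfrak v}(1-q^rl)$. Molien's formula gives $\mathsf h(q)=\int_{\bar L}\mathsf D_\pLie^{-1}\dd l$.

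The space $\mathcal R_\bk$ is dual to $(\V_\bk/\lLie_-\V_\bk)^L$, so $\mathsf h_\bk$ counts the trivial primary spaces by degree. Let $W$ be primary, of highest weight $\nu$. By the Weyl--Kac formula, the graded character of $U(\lLie_-)W$ multiplied by $\mathsf D_\lLie$ is $q^{\deg W}\chi_\nu$ plus terms $\pm q^j\chi_{\nu'}$. In these terms $\nu'+\rho_L$ is another point of the affine Weyl orbit of $\nu+\rho_L$ at the shifted level. Both $\nu+\rho_L$ and $\rho_L$ lie in the open fundamental alcove. Hence the integral of this product over $\bar L$ is $q^{\deg W}$ if $\nu=0$, and zero otherwise. It follows that
\[
\mathsf h_\bk(q)=\int_{\bar L}N_k\,\mathsf D_\pLie^{-1}\dd l,\qquad N_k(l):=\mathsf D_\gLie(l)\Tr_{\V_\bk}(q^{\mathsf d}l).
\]
Thus $\mathsf h_\bk/\mathsf h$ is the mean of $N_k$ for the probability measure proportional to $\mathsf D_\pLie^{-1}\dd l$.

Put $\delta=\pi/(kt)$, so that $q=e^{-2\pi\delta}$. Apply Weyl's integration formula with $l=e^{\delta H}$, where $\delta H$ ranges over the Voronoi cell at $0$ of the exponential lattice of $\bar L$. Up to normalization, the density of $H$ is
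\[
\delta^{-2|R_L^+|}\mathscr S_L(\delta H)^2\prod_{j=1}^M\prod_{r\ge1}\Bigl(1+\frac{\sin^2(\delta\omega_j(H)/2)}{\sinh^2(\pi r\delta)}\Bigr)^{-1}.
\]
As $\delta\to0$, this tends pointwise to $\Pi_L(H)^2\mathcal D(H)$. Since $\bar L$ acts faithfully on $\pLie$, we have $\sum_j\sin^2(\delta\omega_j(H)/2)\ge c\delta^2|H|^2$ on the cell. Keeping only the factors with $r\le N$ bounds the density by $C_N\Pi_L(H)^2(1+|H|^2)^{-N}$. It therefore suffices to show that $N_k(e^{\delta H})$ is uniformly bounded and converges pointwise to $\mathcal N_t^{\Lambda_\rc}(H)$.

Let $\ip\cdot\cdot'=\sum_b(k_b+h_b^\vee)\ip\cdot\cdot_b$, where $h_b^\vee$ is the dual Coxeter number. Summing the Weyl--Kac numerator over the finite Weyl group gives
\[
N_k(e^{\delta H})=\sum_{\gamma\in\Lambda_\rc}\frac{\mathscr S_G(\delta(H-i\gamma))}{\mathscr S_G(\delta H)}\exp\Bigl(-\frac\delta{4\pi}\ip\gamma\gamma'-\frac{i\delta}{2\pi}\ip\gamma H'\Bigr).
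\]
This is an entire function of $H\in\tLie_{G,\C}$. Off the root hyperplanes, its terms converge to those of $\mathcal N_t^{\Lambda_\rc}$. For real $H$ and small $\delta$, choose as in Lemma~\ref{lem:trace} a circle $H+zv_G$, $|z|=r\in[1,2]$, at distance at least $c$ from all hyperplanes $\alpha\in2\pi\delta^{-1}\Z$. On this circle $|\cot(\delta\alpha/2)|\le C/\delta$. By the addition formula for the sine, the term indexed by $\gamma$ is then bounded by $Ce^{C|\gamma|-c|\gamma|^2}$. The maximum principle gives the uniform bound. For fixed $H$, one circle serves for all small $\delta$, and the maximum principle also gives convergence at $H$.
\end{proof}

\begin{corollary}\label{cor:deficit}
For all $t>0$, one has $\mathcal H_{\Lambda_\rc}(t)\le1-e^{-\mathcal E_*/4t}$.
\end{corollary}

\begin{proof}
Let $\phi\in\mathcal R$ be homogeneous of degree $d$ with $o=\ord_b\phi>0$, and put $j=\lfloor k_b/o\rfloor+1$. By \eqref{eq:ord}, every nonzero element of $\phi^j\mathcal R$ has order greater than $k_b$. So $\phi^j\mathcal R\cap\mathcal R_\bk=0$, and $\mathsf h_\bk(q)\le(1-q^{jd})\mathsf h(q)$. In the limit of Proposition~\ref{prop:limit}, $q^{jd}$ tends to $\exp(-\lambda_b^2d/(4to))$. Now optimize over $\phi$ and $b$.
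\end{proof}

It remains to prove that no contractible closed geodesic has squared length below $\mathcal E_*$. We first extend the inequality defining $\mu_b$ from invariants to other $L$-types.

\begin{lemma}\label{lem:covariant}
Let $\phi\ne0$ lie in an irreducible $L$-submodule $W\subset\mathcal S$ of degree $d$ and highest weight $\nu$. Then $\ord_b\phi\le d/\mu_b+C|\nu|$, where $C$ depends only on the pair and its metric.
\end{lemma}

\begin{proof}
The $\bar L$-module $\pLie_\C$ is faithful and self-dual, so every irreducible $\bar L$-module occurs in one of its tensor powers. The weight $\nu$ is a sum of at most $C|\nu|$ elements of a fixed finite set of dominant weights. Taking tensor products of highest weight vectors, we see that $W$ occurs in $\pLie_\C^{\otimes j}$ for some $j\le C|\nu|$. Hence there is an equivariant polynomial map $F(x_1,x_2,\dots)\in\pLie_\C^{\otimes j}$ whose components span $W$.

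The contractions
\[
\ip F{x_{r_1}\otimes\dots\otimes x_{r_j}},\qquad1\le r_1,\dots,r_j\le m,
\]
are homogeneous elements of $\mathcal R$ of degree at most $d+mj$. The nonzero ones have order at most $(d+mj)/\mu_b$. By Cramer's rule, $\det(x_1,\dots,x_m)^j\phi$ is a combination of these contractions with coefficients in $\mathcal S$ of degree at most $m^2j$. Now \eqref{eq:ord} gives $\ord_b\phi\le(d+mj)/\mu_b+m^2j$.
\end{proof}

The next proof is modeled on the fact that a zero of a moment map is semistable \cite{Ness}. We need only an approximate form of that fact, which we prove directly.

\begin{proposition}\label{prop:geodesic}
Every contractible closed geodesic has squared length at least $\mathcal E_*$.
\end{proposition}

\begin{proof}
Let $x_X$ be such a geodesic, of length $\ell>0$, and put $y(s)=x_X(s)^{-1}=e^{sX_\lLie}e^{-sX}$. Then $\dot yy^{-1}\in\pLie$ and
\begin{equation}\label{eq:rotation}
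y(s+\theta)=e^{\theta X_\lLie}y(s)e^{-\theta X}.
\end{equation}
The loop $y$ lifts to a loop in the universal cover $\zLie\times\prod_bG_b$. Its $\zLie$-component is linear in $s$, hence zero. Let $y_b$ be its component in $G_b$.

Let $\mathbb B_b$ be the level one vacuum module of $\gLie_b$, on which $\gLie$ acts through $\gLie_b$. The loop group of $G_b$ acts projectively and unitarily on its completion, preserving smooth vectors, and loop rotation is generated by $2\pi i\mathsf d$ up to sign \cite{GW,PS}. Let $\Psi_b$ be the unit vector $y_b\cdot\Omega$. The formula for the adjoint action of a loop \cite[\S4.9]{PS} gives, with a universal constant $c_1$,
\[
(\mathsf d\Psi_b,\Psi_b)=\frac1{8\pi^2}\int_0^1|\dot y_by_b^{-1}|_b^2\dd s,\qquad
(Y(r)\Psi_b,\Psi_b)=c_1\int_0^1e^{2\pi irs}\ip{Y_{\gLie_b}}{\dot y_by_b^{-1}}_b\dd s.
\]
Since $\dot yy^{-1}\in\pLie$, it follows that
\begin{equation}\label{eq:moment}
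\sum_b\kappa_b(\mathsf d\Psi_b,\Psi_b)=\frac{\ell^2}{8\pi^2},\qquad
\sum_b\kappa_b(Y(r)\Psi_b,\Psi_b)=0\quad(Y\in\lLie,\ r\in\Z).
\end{equation}

By \eqref{eq:rotation}, each $\Psi_b$ is an eigenvector of the skew-adjoint operator $\pm2\pi i\mathsf d-X_\lLie(0)$, with the same sign for all $b$. This operator kills $\Omega$. By \eqref{eq:moment}, the eigenvalues are not all zero. Hence there is an index $b_0$ with
\begin{equation}\label{eq:orthogonal}
(\Psi_{b_0},\Omega)=0.
\end{equation}
We show that $\ell^2\ge\mu_{b_0}\lambda_{b_0}^2$.

Let $k_b=\lfloor k\kappa_b\rfloor$ with $k$ large. Realize $\V_\bk$ as the submodule generated by the vacuum in the tensor product of the Fock module of $\zLie$ and the modules $\mathbb B_b^{\otimes k_b}$. Its closure contains the unit vector
\[
\Psi=y\cdot\Omega=\Omega_\zLie\otimes\bigotimes_b\Psi_b^{\otimes k_b}.
\]
We have $(\mathsf d\Psi,\Psi)=k\ell^2/(8\pi^2)+O(1)$. For $Y\in\lLie$ and $r\ge0$, expansion over the tensor factors gives
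\[
\|Y(r)\Psi\|^2\le\Bigl|\sum_bk_b(Y(r)\Psi_b,\Psi_b)\Bigr|^2+\sum_bk_b\|Y(r)\Psi_b\|^2\le Ck\sum_b\|Y(r)\Psi_b\|^2.
\]
In the second inequality we used \eqref{eq:moment} and $|k_b-k\kappa_b|\le1$. The Sugawara formula for $\gLie_b$ bounds $\sum_{r\ge0}\|Y(r)\Psi_b\|^2$ by $C|Y|^2(\mathsf d\Psi_b,\Psi_b)$. So (F3) gives $(\mathsf d_\lLie\Psi,\Psi)=O(1)$, and
\[
\bigl((\mathsf d+\sqrt k\,\mathsf d_\lLie)\Psi,\Psi\bigr)\le\frac{k\ell^2}{8\pi^2}+C\sqrt k.
\]

The mutually orthogonal spaces $U(\lLie_-)_jW$ of (F2) consist of eigenvectors of $\mathsf d+\sqrt k\,\mathsf d_\lLie$. So $\Psi$ has a nonzero component in one of them on which the eigenvalue satisfies the same bound. If this $W$ has degree $d$ and highest weight $\nu$, then (F3) yields
\begin{equation}\label{eq:small}
d\le\frac{k\ell^2}{8\pi^2}+C\sqrt k,\qquad j\le C\sqrt k,\qquad|\nu|\le Ck^{3/4}.
\end{equation}
Moreover, there are $\varphi\in W$ and $\zeta_1,\dots,\zeta_{j'}\in\lLie_-$, with $j'\le j$, such that
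\begin{equation}\label{eq:nonzero}
(\Psi,\zeta_1\cdots\zeta_{j'}\varphi)\ne0.
\end{equation}

The functional $\phi(\mathsf u)=(\mathsf u\Omega,\varphi)$ belongs to $\mathcal S$, because $W$ is primary. It has degree $d$ and generates a module dual to $W$. Suppose that $\ell^2<\mu_{b_0}\lambda_{b_0}^2=8\pi^2\mu_{b_0}\kappa_{b_0}$. Then Lemma~\ref{lem:covariant} and \eqref{eq:small} give $\ord_{b_0}\phi\le k_{b_0}-j-1$ for large $k$. Thus $\phi$ factors through $\V_{\bk'}$, where $\bk'$ is obtained from $\bk$ by lowering $k_{b_0}$ by $j+1$. Let $\varphi'\in\V_{\bk'}$ represent it.

Regard $\V_\bk$ as a submodule of $\V_{\bk'}\otimes\mathbb B_{b_0}^{\otimes(j+1)}$. The vector $\varphi''=\varphi'\otimes\Omega^{\otimes(j+1)}$ satisfies $(\mathsf u\Omega,\varphi'')=\phi(\mathsf u)$ for all $\mathsf u\in U$. Its orthogonal projection to $\V_\bk$ is therefore $\varphi$. This projection commutes with the affine algebra, so \eqref{eq:nonzero} also holds with $\varphi''$ in place of $\varphi$. But in each term of the Leibniz expansion of $\zeta_1\cdots\zeta_{j'}\varphi''$, one of the last $j+1$ tensor factors is still $\Omega$. By \eqref{eq:orthogonal}, every term is orthogonal to $\Psi$. This is a contradiction.
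\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In \eqref{eq:split}, put $r_\rc=1-\mathcal H_{\Lambda_\rc}$ and $r_\rn=\mathcal H_{\Lambda_\rn}$. Both are exponentially small by Lemma~\ref{lem:trace}. By Proposition~\ref{prop:expansion}, they expand over the lengths of contractible and of noncontractible closed geodesics, respectively.

(i) Let $G$ be nonabelian. By Corollary~\ref{cor:deficit}, the expansion of $r_\rc$ has a first nonzero term, and its length $\ell_1$ satisfies $\ell_1^2\le\mathcal E_*$. With Proposition~\ref{prop:geodesic} this gives
\[
\ell_1^2\le\mathcal E_*\le\ell_\rc^2\le\ell_1^2.
\]
So the three numbers are equal. The leading coefficient of the first polynomial is positive because $r_\rc>0$. The remaining assertions are Corollary~\ref{cor:deficit} and \eqref{eq:range}.

(ii) Let $\pi_1(G)\ne1$. This group is finitely generated and abelian, hence residually finite. For a nontrivial finite connected cover $\widetilde G\to G$ with kernel $F$, let $\ell'$ be the sub-Riemannian distance from $e$ to $F\setminus\{e\}$. A minimizer projects to a noncontractible closed geodesic, so $\ell_\rn\le\ell'<\infty$.

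Choose the cover so that its exponential lattice $\widetilde\Lambda$ contains no vector of $\Lambda_\rn$ of length at most $\ell_\rn+1$. The homotopy class of any loop contains a Riemannian geodesic $e^{s\gamma}$, $\gamma\in\Lambda_G$, of no greater length. So a noncontractible loop of length at most $\ell_\rn+1$ does not lift to a loop. Hence $\ell'=\ell_\rn$, and this infimum is attained.

The heat kernel $\widetilde p_t$ of the lifted pair satisfies $p_t(e)=|F|^{-1}\sum_{z\in F}\widetilde p_t(z)$, and its leading constant is $|F|C_{G,L}$. Applying \eqref{eq:split} to both pairs gives
\[
r_\rn(t)=\mathcal H_{\widetilde\Lambda\setminus\Lambda_\rc}(t)+\frac{t^{Q/2}e^{-\beta t}}{|F|C_{G,L}}\sum_{z\in F\setminus\{e\}}\widetilde p_t(z).
\]
The first term is $O(e^{-(\ell_\rn+1)^2/4t})$ by Lemma~\ref{lem:trace}. By L\'eandre's theorem \cite{L1,L2}, $-4t\log\widetilde p_t(z)$ tends to the squared distance from $e$ to $z$. Thus $r_\rn(t)>0$ for small $t$, and $-4t\log r_\rn(t)\to\ell_\rn^2$. The first nonzero term of the expansion therefore has length $\ell_\rn$ and a positive leading coefficient.

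The last two assertions of the theorem follow from (i) and (ii).
\end{proof}

\section{Spectral zeta functions and regularized determinants}\label{sec:det}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
Let $z>0$ and $\Re s>Q/2$. We insert \eqref{eq:sum-exact} into the Mellin transform of $e^{-(\beta+z^2)t}p_t(e)$ and use
\[
\int_0^\infty t^{\nu-1}e^{-z^2t-\ell^2/4t}\dd t=2\Bigl(\frac\ell{2z}\Bigr)^\nu K_\nu(\ell z).
\]
The coefficients grow at most polynomially and $K_\nu$ decays exponentially, so termwise integration is justified. We obtain
\begin{align*}
\Tr(-\Delta_\pLie+\beta+z^2)^{-s}={}&C_{G,L}\frac{\Gamma(s-Q/2)}{\Gamma(s)}z^{Q-2s}\\
&+\frac2{\Gamma(s)}\sum_{\ell>0}\sum_{j=0}^Dc_{\ell,j}\Bigl(\frac\ell{2z}\Bigr)^{s-Q/2-j}K_{s-Q/2-j}(\ell z).
\end{align*}
The series converges locally uniformly for $s\in\C$ and $\Re z>0$. Since $1/\Gamma(s)=s+O(s^2)$ and $K_{-\nu}=K_\nu$, the derivative of the right side at $s=0$ is $\Phi(z)$.

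By \eqref{eq:BHY} and the theory of regularized products \cite{Voros}, the function $w\mapsto\det_\zeta(-\Delta_\pLie+w)$ is entire. So the identity extends from $z>0$ to $\Re z>0$. The kernel of $\Delta_\pLie$ consists of the constants, and hence $\det_\zeta(-\Delta_\pLie+w)/w\to\det'_\zeta(-\Delta_\pLie)$ as $w\to0$.
\end{proof}

\section{Examples: block families and cancellation}\label{sec:examples}

On $\SU(N)$ we use the metric $-\Tr(XY)$, for which $\lambda_*^2=8\pi^2$.

\begin{example}
Let $L\subset\SU(N)$ be a closed connected subgroup of a block diagonal group with at least two blocks. This includes all block families of \cite[Section~6]{BHY}. If the indices $p,p'$ lie in different blocks, then $X=2\pi(E_{pp'}-E_{p'p})$ is horizontal, $e^X=e$, and $|X|=\lambda_*$. Hence $\ell_0=\lambda_*$, and the best constant in \eqref{eq:BHY} is $c=2\pi^2$.
\end{example}

\begin{example}
Let $L$ be the diagonal in $G=\SU(2)\times\SU(2)$. A closed geodesic is given by $X=(A+B,A-B)$ with $B\ne0$ and $e^{A\pm B}=e^A$, and has length $\sqrt2|B|$. If $e^A\ne\pm1$, then $B$ commutes with $A$ and $e^B=1$. If $e^A=\pm1$, the two numbers $|A\pm B|-|A|$ lie in $\lambda_*\Z$ and are not both zero. In either case $|B|\ge\lambda_*$. So $\ell_0=\sqrt2\lambda_*$, and the best constant is $c=4\pi^2$. This is twice the exponent of the leading Gaussian in the lattice remainder.
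\end{example}

\begin{example}\label{ex:tie}
In this example $L$ is always a maximal torus. On $\SU(2)$ the eigenvalues of $-\Delta_\pLie$ are $2pp'+p+p'$ with multiplicity $p+p'+1$, for $p,p'\ge0$ \cite{BB,BHY}. Let $\sigma_1$ be the divisor sum, and let
\[
\vartheta_2(q)=\sum_{j\in\Z}q^{(j+1/2)^2},\qquad\vartheta_3(q)=\sum_{j\in\Z}q^{j^2},\qquad\vartheta_4(q)=\vartheta_3(-q).
\]
Put $q=e^{-t/2}$ and $x=e^{-2\pi^2/t}$. Grouping by $j=(2p+1)(2p'+1)$ and using Jacobi's identities, we find
\[
e^{-t/2}p_t(e)=\sum_{j\text{ odd}}\sigma_1(j)q^j=\frac{\vartheta_2(q)^4}{16}=\frac{\pi^2}{4t^2}\vartheta_4(x)^4.
\]
So the normalized trace $\mathcal H_{\Lambda_G}$ is $\vartheta_4(x)^4$.

On $\SO(3)$ only the terms with $j\equiv1\pmod4$ remain. Since
\[
\vartheta_2(q)^4=8\vartheta_2(q^4)\vartheta_3(q^4)\bigl(\vartheta_3(q^4)^2+\vartheta_2(q^4)^2\bigr),
\]
their sum is $\frac12\vartheta_2(q^4)\vartheta_3(q^4)^3$. After the metric is multiplied by $4$, the normalized trace of $\SO(3)$ is therefore $\vartheta_4(x)\vartheta_3(x)^3$.

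Now take $G=\SU(2)\times\SO(3)\times\SO(3)$, with the metrics multiplied by $1,4,4$. Then $\ell_\rc^2=\ell_\rn^2=8\pi^2$, so $x=e^{-\ell_0^2/4t}$. The normalized trace is
\[
\bigl(\vartheta_3(x)\vartheta_4(x)\bigr)^6=\vartheta_4(x^2)^{12}=1-24x^2+O(x^4).
\]
The term of length $\ell_0$ is absent. Thus the condition $\ell_\rc\ne\ell_\rn$ in Theorem~\ref{thm:sharp} cannot be omitted.

Nor does nonvanishing extend beyond the shortest length for simply connected groups. On $\SU(2)^4$ with the metrics multiplied by $1,2,2,2$, the normalized trace is
\[
\vartheta_4(x)^4\vartheta_4(x^2)^{12}=1-8x+O(x^3).
\]
There is no term in $x^2$, although each of the last three factors contains a closed geodesic of length $\sqrt2\,\ell_0$.
\end{example}

\end{document}
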